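# A short proof of the Böröczky–Heppes–Makai theorems on strings and layers of balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky, Heppes and Makai determined the maximal density of packings of parallel equidistant strings of unit balls in $\mathbb R^3$, for spacings in $[2,2\sqrt2]$, and of parallel square or triangular layers in $\mathbb R^4$. Their proof rests on a lower bound for the average area of the Delone triangles of a planar $(r,R)$-system with $R/r\le 2\sqrt2$, obtained from sixteen lemmas. We derive this bound from the cotangent formula for area and one short lemma, with no restriction on $R/r$. We then deduce the packing theorems in full. We also prove the local form of the bound for $R/r\le\sqrt{10}$, which is the optimal range.

## 1. Introduction

Balls are open, a packing is a family of pairwise disjoint sets, and density means upper density. We write $|T|$ for the area of a planar set $T$.

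The main results of Böröczky, Heppes and Makai [BHM, Theorems 2.1 and 2.3] are the following. The first answers a question of L. Fejes Tóth.

**Theorem A (strings).** *Let $1\le d\le\sqrt2$, and let $L\subset\mathbb R^3$ be the union of the unit balls centred at $(0,0,2kd)$, $k\in\mathbb Z$. Every packing of translates of $L$ has density at most*
$$\frac{\pi}{3d\sqrt{3-d^2}}.$$
*Equality holds for the lattice generated by the vertices of a tetrahedron with five edges of length $2$ and one of length $2d$. This lattice is also generated by the vertices of a pyramid with a $2\times 2d$ rectangular base and lateral edges of length $2$. Up to congruence, it gives the only lattice packing of translates of $L$ with this density.*

**Theorem B (layers).** *Let $L\subset\mathbb R^4$ be the union of the unit balls centred at the points of a two-dimensional square or regular triangular lattice of edge length $2$. Every packing of translates of $L$ has density at most $\pi^2/16$, and this value is attained.*

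Both rest on a planar theorem. An *$(r,R)$-system* is a set $P\subset\mathbb R^2$ whose points are at least $2r$ apart and such that every point of the plane is within distance $R$ of $P$. It has a *Delone triangulation*: a face-to-face triangulation of the plane, with vertex set $P$, in which no open circumdisc contains a point of $P$. We fix any such triangulation and use two standard consequences of the definition:

- every circumradius is at most $R$;
- the two angles opposite an edge have sum at most $\pi$.

**Theorem C (average area).** *Let $P$ be any $(r,R)$-system. Let $V_0$ be the infimum of the areas of its non-obtuse Delone triangles, and put $V=\min\{V_0,2r^2\}$. If $Q$ is a disc of radius $t\ge1$, then the Delone triangles meeting $Q$ have average area at least $V-O(1/t)$, and*
$$\#(P\cap Q)\le \frac{|Q|}{2V}+O(t).$$
*The implied constants depend only on $r$ and $R$.*

The bound is sharp. For the lattice generated by a triangle with sides $2r,2r,c$, where $2r\le c\le2\sqrt2\,r$, every Delone triangle has area $V$.

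**Theorem D (local form).** *If $R/r\le\sqrt{10}$, the Delone triangles can be partitioned into groups of the following kinds:*

1. *a single non-obtuse triangle;*
2. *a single obtuse triangle of area at least $2r^2$;*
3. *a non-obtuse triangle $T$ and one, two or three obtuse triangles whose longest sides are sides of $T$;*
4. *an obtuse triangle $T$ and one or two obtuse triangles whose longest sides are among the two shorter sides of $T$.*

*Each group of kind 3 or 4 has average area at least $2r^2$. The constant $\sqrt{10}$ cannot be increased.*

### Previous work

A. Bezdek, W. Kuperberg and Makai [BKM] proved Theorem A for $d=1$, and the reduction to a planar problem comes from their paper. The Kepler conjecture, proved by Hales and Ferguson [H], gives the bound of Theorem A only for $d=1$ and $d=\sqrt2$.

The only proof I know for the whole range is that of [BHM]. There, Theorems C and D are proved for $R/r\le2\sqrt2$ [BHM, Theorem 2.9]. That proof uses sixteen lemmas on configurations of up to four triangles, involving deformations of extremal configurations and numerical estimates on subintervals. Theorem A then requires a further optimization over lattices, and Theorem B uses the Korkine–Zolotareff theorem on lattice packings in $\mathbb R^4$.

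The acknowledgement in [BHM] records Molnár's remark that his decomposition [M] would also allow a proof. No such proof is given there, and I know of none in print. Molnár's decomposition replaces each Delone edge that separates a cell from its circumcentre by a broken line through that centre; see [BL] for a recent account. The cancellation in Lemma 1(b) below is an algebraic version of his idea. Since we use signed areas, we need not construct a new decomposition.

In dimension four, Salmon [S] studies linear programming bounds for layered packings and conjectures that they are sharp for triangular layers. The preprint [BBMB] claims the bound $\pi^2/16$ for all ball packings in $\mathbb R^4$, using computer-checked semidefinite certificates. I have not verified that claim and do not use it.

### What is new

- Theorem C has a one-page proof, and the hypothesis $R/r\le2\sqrt2$ is removed (Section 2).
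- Theorems A and B follow directly, with no separate optimization over lattices and without the Korkine–Zolotareff theorem. **Sections 2–4 contain their complete proof.**
- Theorem D is extended from $2\sqrt2$ to the optimal constant $\sqrt{10}$ (Section 6). This extension was suggested and left open in [BHM, §6].

Section 5 recovers the general theorem on sets of revolution [BHM, Theorem 2.8], from which Propositions 2.4–2.6 of [BHM] are derived there. We do not treat the independent theorem of Fejes Tóth and Székely on strings of circles, proved in the introduction of [BHM].

## 2. Proof of Theorem C

Scale so that $2r=1$. Then all sides have length at least $1$, and $2r^2=1/2$.

Call a Delone triangle *large* if its circumradius $\rho$ is at least $1/\sqrt2$. Any other Delone triangle has all its sides in $[1,\sqrt2)$, so it is acute and has area at least $V_0$. We show that the large triangles have area at least $1/2$ on average.

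Let a triangle $T$ have sides $a,b,c$ and opposite angles $\alpha,\beta,\gamma$. Joining the circumcentre to the vertices and adding signed areas gives the cotangent formula
$$4|T|=a^2\cot\alpha+b^2\cot\beta+c^2\cot\gamma. \tag{1}$$
Give the side $a$ of $T$ the *weight*
$$w(T,a)=a^2\tan\theta-\frac{4\theta}{\pi},\qquad\text{where }\theta=\frac\pi2-\alpha .$$
The three values of $\theta$ in a triangle add up to $\pi/2$. Hence
$$w(T,a)+w(T,b)+w(T,c)=4|T|-2. \tag{2}$$
Since $a=2\rho\cos\theta$, we also have
$$w(T,a)=2\rho^2\sin2\theta-\frac{4\theta}{\pi}. \tag{3}$$

**Lemma 1.** *Let $a$ be a side of a Delone triangle $T$, with opposite angle $\alpha$.*

*(a) If $T$ is large and $\alpha\le\pi/2$, then $w(T,a)\ge0$.*

*(b) Suppose $\alpha>\pi/2$, and let $T'$ be the other Delone triangle with side $a$. Then $a>\sqrt2$, both triangles are large, the angle of $T'$ opposite $a$ is acute, and*
$$w(T,a)+w(T',a)\ge0.$$

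*Proof.* (a) If $\theta\ge\pi/4$, use $a\ge1$ and $\tan\theta\ge4\theta/\pi$, which holds by convexity of the tangent. If $0\le\theta\le\pi/4$, use (3), $2\rho^2\ge1$ and $\sin2\theta\ge4\theta/\pi$, which holds by concavity of the sine.

(b) We have $a^2>b^2+c^2\ge2$, so both triangles are large. The Delone condition $\alpha+\alpha'\le\pi$ says that $\theta'\ge-\theta>0$. The function $f(x)=a^2\tan x-4x/\pi$ on $(-\pi/2,\pi/2)$ is odd, and it is increasing because $f'\ge2-4/\pi>0$. Therefore $f(\theta')\ge f(-\theta)=-f(\theta)$. ∎

Let $\mathcal F$ be the set of Delone triangles meeting $Q$. Every Delone triangle has diameter at most $2R$ and area $abc/(4\rho)\ge1/(4R)$, so only $O(t)$ of them meet $\partial Q$.

Sum (2) over the large triangles of $\mathcal F$, and collect the weights edge by edge. By Lemma 1, an edge contributes a nonnegative amount unless it is the longest side of an obtuse $T\in\mathcal F$ whose neighbour $T'$ is not in $\mathcal F$. In that case $T$ meets $\partial Q$, and the contribution is at least $-2R^2$ by (3). Thus
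$$\sum_{T\in\mathcal F\text{ large}}\bigl(4|T|-2\bigr)\ge-O(t).$$
Including the remaining triangles, we obtain
$$V\cdot\#\mathcal F-O(t)\le\sum_{T\in\mathcal F}|T|\le|Q|+O(t).$$
The first inequality gives the claim about average area, since $\#\mathcal F\ge|Q|/(\pi R^2)$. Counting angles gives $2\pi\,\#(P\cap Q)\le\pi\,\#\mathcal F$, and the bound on $\#(P\cap Q)$ follows. ∎

## 3. From the plane to packings

Write points of $\mathbb R^n$ as $(x,z)\in\mathbb R^2\times\mathbb R^{n-2}$. Let $L$ be an open subset of the cylinder $\{|x|<1\}$. Assume that $L$ has *mean cross-section* $\sigma>0$, meaning that
$$\frac{\operatorname{vol}_n\bigl(L\cap(\mathbb R^2\times K)\bigr)}{\operatorname{vol}_{n-2}(K)}\longrightarrow\sigma$$
uniformly over balls $K\subset\mathbb R^{n-2}$ as their radius tends to infinity. Call $x$ the *base point* of the translate $L+(x,z)$.

**Lemma 2.** *Let $p>0$ and $0<A\le p^2/2$. Suppose that*

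- *the base points of any two disjoint translates of $L$ are at least $p$ apart;*
- *every non-obtuse triangle formed by the base points of three pairwise disjoint translates has area at least $A$.*

*Then every packing of translates of $L$ has density at most $\sigma/(2A)$.*

*Proof.* Extend the packing to a maximal one. Translates whose base points are at least $2$ apart are disjoint, so the base points now form a $(p/2,2)$-system. Theorem C applies with $V\ge A$.

Let $Q\subset\mathbb R^2$ and $K\subset\mathbb R^{n-2}$ be balls of radius $t$. A translate meeting $Q\times K$ has its base point within distance $1$ of $Q$, so there are at most $|Q|/(2A)+O(t)$ such translates. Each occupies volume at most $(\sigma+o(1))\operatorname{vol}_{n-2}(K)$ in $Q\times K$. The covered fraction of $Q\times K$ is therefore at most $\sigma/(2A)+o(1)$, uniformly in its position. Averaging over positions and letting $t\to\infty$ gives the claim. ∎

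## 4. Proofs of Theorems A and B

The required estimate for a single triangle also comes from (1).

**Lemma 3.** *Let $p>1$ and $h=\sqrt{p^2-1}$. If a non-obtuse triangle $T$ has sides $a,b,c\ge p$ with $a^2+b^2+c^2\ge2p^2+4$, then $|T|\ge h$. Equality forces the sides to be $p,p,2$.*

*Proof.* Label the triangle so that the cotangents $\xi,\eta,\zeta$ of $\alpha,\beta,\gamma$ satisfy $\xi\ge\eta\ge\zeta\ge0$. Put $s=\xi+\eta$. The identity $\xi\eta+\eta\zeta+\zeta\xi=1$ gives
$$\zeta=\frac{1-\xi\eta}{s}\ge\frac1s-\frac s4.$$
By (1),
$$\begin{aligned}
4|T|&=a^2(\xi-\zeta)+b^2(\eta-\zeta)+(a^2+b^2+c^2)\zeta\\
&\ge p^2s+4\zeta\ \ge\ h^2s+\frac4s\ \ge\ 4h.
\end{aligned}$$
Equality forces $\xi=\eta=1/h$. Then $T$ is isosceles with base $c$ and height $ch/2$, so $|T|=h$ gives $c=2$ and $a=b=p$. ∎

Note that $h\le(h^2+1)/2=p^2/2$, so $A=h$ is allowed in Lemma 2.

Now let $L$ be the union of the unit balls centred at $\{0\}\times\Lambda$, where $\Lambda\subset\mathbb R^{n-2}$ is a lattice. Write $\|z\|$ for the distance from $z$ to $\Lambda$. The translates $L+(x,z)$ and $L+(x',z')$ are disjoint exactly when
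$$|x-x'|^2\ge4-\|z-z'\|^2. \tag{4}$$
Three points on a circle of length $2d$ have mutual arc distances at most $d$, and these distances add up to at most $2d$. Hence, for $\Lambda=2d\mathbb Z$ and any $z_1,z_2,z_3$,
$$\|z_i-z_j\|^2\le d^2,\qquad\sum_{i<j}\|z_i-z_j\|^2\le2d^2. \tag{5}$$

### Proof of Theorem A

*The bound.* Put $p=\sqrt{4-d^2}$ and $h=\sqrt{3-d^2}$. By (4) and (5), the base points of disjoint strings are at least $p$ apart. For three such strings, the squared distances add up to at least $12-2d^2=2p^2+4$. Since $\sigma=2\pi/(3d)$, Lemmas 2 and 3 bound the density by $\sigma/(2h)=\pi/(3dh)$.

*Attainment.* Let $\Gamma$ be the lattice with basis
$$(0,0,2d),\qquad(2,0,0),\qquad(1,h,d).$$
It consists of $2\times2d$ rectangular layers at spacing $h\ge1$. Distinct points of one layer are at least $2$ apart. Points of adjacent layers are at least $\sqrt{1+h^2+d^2}=2$ apart, and all other pairs are at least $2h\ge2$ apart. So $\Gamma$ gives a packing, of density $(4\pi/3)/(4dh)=\pi/(3dh)$.

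The tetrahedron in the statement has vertices $(0,0,0)$, $(2,0,0)$ and $(1,h,\pm d)$. The pyramid has base $[0,2]\times\{0\}\times[0,2d]$ and apex $(1,h,d)$.

*Uniqueness.* In a lattice packing of translates of $L$ with positive density, the base points form a planar lattice. Choose a reduced basis $e,f$, so that $0\le2\langle e,f\rangle\le|e|^2\le|f|^2$. The triangle $T$ with vertices $0,e,f$ is non-obtuse, and the density is $\sigma/(2|T|)$.

If the density is maximal, Lemma 3 shows that $T$ has sides $p,p,2$. By (4), the strings at the ends of each side of length $p$ differ in height by $d$ modulo $2d$. So the strings at the ends of the third side have the same height modulo $2d$. The lattice of centres is therefore congruent to $\Gamma$. ∎

### Proof of Theorem B

The unit ball in $\mathbb R^4$ has volume $\pi^2/2$.

For the square lattice, apply (5) with $d=1$ in each coordinate. This gives $\|z_i-z_j\|^2\le2$ and $\sum_{i<j}\|z_i-z_j\|^2\le4$. By (4), Lemmas 2 and 3 apply with $p=\sqrt2$ and $A=1$. Here $\sigma=\pi^2/8$, so the density is at most $\pi^2/16$.

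For the triangular lattice, $\|z\|^2\le4/3$, so (4) allows $p^2=8/3$. A non-obtuse triangle has its largest angle in $[\pi/3,\pi/2]$. If its sides are at least $p$, its area is therefore at least $A=\sqrt3p^2/4=2/\sqrt3$. Here $\sigma=\pi^2/(4\sqrt3)$, and Lemma 2 again gives $\pi^2/16$.

The lattice $\sqrt2\,\{y\in\mathbb Z^4:\sum y_i\text{ is even}\}$ has minimal distance $2$ and covolume $8$, so it gives a packing of density $\pi^2/16$. It has pairs of minimal vectors at angles $\pi/2$ and $\pi/3$, so this packing consists of translates of a layer of either kind. ∎

## 5. Sets of revolution

Let $L\subset\mathbb R^2\times\mathbb R^{n-2}$ be open and invariant under rotations of the first factor. Suppose that $\sup\{|x|:(x,z)\in L\}=1$ and that $L$ has mean cross-section $\sigma$. Put
$$\ell(z)=\min\{|x|:L\cap(L+(x,z))=\emptyset\},\qquad p=\inf_z\ell(z).$$
The minimum exists because $L$ is open. Say that $L+(x,z)$ and $L+(x',z')$ *touch* if $|x-x'|=\ell(z-z')$. Touching translates are disjoint, by rotational symmetry. In the notation of [BHM], $\ell=2g$, $p=2m(L)$ and $\sigma=\pi d(L)$.

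**Theorem E** ([BHM, Theorem 2.8]). *Suppose $p\ge\sqrt2$. Then any three mutually touching translates of $L$ span a two-dimensional lattice packing, whose lattice projects injectively onto a lattice in $\mathbb R^2$. The supremum of the densities of these packings equals the supremum over all packings of translates of $L$. It is at least $\sigma/(2\sqrt{p^2-1})$.*

*Proof.* We follow the deduction in [BHM]. The function $\ell$ is even and takes values in $[\sqrt2,2]$. Also $\ell(0)=2$, since $L$ contains circles about the axis with radii arbitrarily close to $1$.

For any $z_1,z_2,z_3$, the three numbers $\ell(z_i-z_j)$ are thus the sides of a non-obtuse triangle, which we call a *contact triangle*. Each of its altitudes meets the opposite side within distance $1$ of an endpoint, and so has length at least $\sqrt{2-1}=1$. Let $A>0$ be the infimum of the areas of contact triangles. Taking $z_1=z_2$ shows that
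$$A\le\sqrt{p^2-1}\le p^2/2.$$

The triples $(a^2,b^2,c^2)$ of non-obtuse triangles form a convex set. On it, Heron's formula gives
$$\frac{\partial(16|T|^2)}{\partial(a^2)}=2(b^2+c^2-a^2)\ge0,$$
and likewise for $b^2$ and $c^2$. So a non-obtuse triangle of base points of disjoint translates has at least the area of the corresponding contact triangle. By Lemma 2, every packing has density at most $\sigma/(2A)$.

Conversely, every contact triangle $T$ is the triangle of base points of three mutually touching translates $L,L+u,L+v$. For any such triple, $L$ is disjoint from its translates by $\pm u$, $\pm v$ and $\pm(u-v)$. For every other nonzero integer combination $iu+jv$, one of $|i|,|j|,|i+j|$ is at least $2$. The components of the base point of $L+iu+jv$ normal to the three sides of $T$ have lengths $|i|,|j|,|i+j|$ times the corresponding altitudes. This base point therefore has norm at least $2$, and the translate is disjoint from $L$.

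Thus $u$ and $v$ span a lattice packing of density $\sigma/(2|T|)$. The supremum of these densities is $\sigma/(2A)$. ∎

## 6. Proof of Theorem D

Again scale so that $2r=1$. All circumdiameters are then at most $\sqrt{10}$. Lemma 1 will handle groups of kind 3, and the next lemma handles groups of kind 4.

**Lemma 4.** *Let $T$ be an obtuse triangle with shorter sides $a,b\ge1$, longest side $c$ and circumdiameter at most $\sqrt{10}$. Then*

*(i) $8|T|\ge a^2+b^2$;*

*(ii) $8|T|\ge a^2+2$ if $a^2\ge2$;*

*(iii) $8|T|\ge6-c^2$.*

*Proof.* By the law of sines,
$$\frac\pi2>\alpha+\beta\ge\arcsin\frac a{\sqrt{10}}+\arcsin\frac b{\sqrt{10}}\ge2\arcsin\frac1{\sqrt{10}}. \tag{6}$$
Put $\varphi(x)=x\sqrt{10-x^2}$. Taking sines in (6) gives
$$20|T|=10ab\sin(\alpha+\beta)\ge a^2\varphi(b)+b^2\varphi(a).$$
Since $a^2+b^2<c^2\le10$, we have $a,b\in[1,3]$, and so $\varphi(a),\varphi(b)\ge3$. This proves (i).

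If $a^2\ge2$, then $2a\ge\sqrt{10-a^2}$, so $\varphi(a)\ge5-a^2/2$. Hence $20|T|\ge3a^2+5-a^2/2$, which is (ii).

Finally, (6) gives $\sin\gamma\ge3/5$, that is, $1+\sin\gamma\ge4(1-\sin\gamma)$. Multiplying by $1-\sin\gamma$ and taking square roots gives $|\cos\gamma|\ge2(1-\sin\gamma)$. Therefore
$$8|T|+c^2=a^2+b^2+2ab\,\bigl(2\sin\gamma+|\cos\gamma|\bigr)\ge6,$$
which is (iii). ∎

### The groups

Call a Delone triangle *deficient* if it is obtuse and has area less than $1/2$. Attach each deficient triangle to the neighbour $T$ across its longest side. By Lemma 1(b), this side is longer than $\sqrt2$ and is opposite an acute angle of $T$. If $T$ is obtuse, Lemma 4(ii) therefore gives $|T|>1/2$. So $T$ is never deficient.

We obtain a partition by grouping each non-deficient triangle $T$ with the triangles attached to it. If none is attached, the group is of kind 1 or 2. Suppose at least one is attached.

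If $T$ is non-obtuse, then all triangles of the group are large. Every side opposite an obtuse angle in the group is shared by two of its members. By Lemma 1 the weights in the group have a nonnegative sum, so by (2) the average area is at least $1/2$.

If $T$ is obtuse and just one triangle $T_1$ is attached, along $a$, then Lemma 4(ii) and (iii) give
$$8(|T|+|T_1|)\ge(a^2+2)+(6-a^2)=8.$$
If two triangles $T_1,T_2$ are attached, along $a$ and $b$, then Lemma 4(i) and (iii) give
$$8(|T|+|T_1|+|T_2|)\ge(a^2+b^2)+(6-a^2)+(6-b^2)=12.$$
In both cases the average area is at least $1/2$.

### Optimality of $\sqrt{10}$

Take all points with two odd integer coordinates, except $(\pm1,\pm1)$. They form a $(1,\sqrt{10})$-system. Keep the four points
$$X_1=(1,3),\quad X_2=(3,3),\quad X_3=(3,1),\quad X_4=(3,-1)$$
fixed, and multiply every other point by $1+\varepsilon$, with $\varepsilon>0$ small. A moved point $Y$ that was at distance $2$ from some $X_i$ satisfied $|Y|\ge|X_i|$, so it moves away from $X_i$. Thus all distances involving a moved point now exceed $2$. The closed circumdiscs of $T_1=X_1X_2X_3$ and $T=X_1X_3X_4$ contain no points of the system other than their own vertices.

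Now replace $X_1$ by $(3-2\cos\delta,\,3+2\sin\delta)$, with $\delta>0$ sufficiently small in terms of $\varepsilon$. The result is a $(1,R)$-system with $R$ as close to $\sqrt{10}$ as we wish. Both $T_1$ and $T$ remain Delone triangles. They are obtuse, at $X_2$ and $X_3$ respectively, and each has area $2\cos\delta<2=2r^2$.

The sides $X_1X_2$, $X_2X_3$ and $X_3X_4$ have length $2$, so none is the longest side of an obtuse Delone triangle. The group containing $T_1$ could therefore only be $\{T_1\}$ or $\{T_1,T\}$. Both have average area less than $2r^2$, so no partition as in Theorem D exists. ∎
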